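\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem \ref{Main}}
\newtheorem*{thmB}{Theorem \ref{QM}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\title{Quasiminimality of Raising to Powers\\ on Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
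\maketitle

\begin{abstract}
We prove that the complex field, expanded by the images of all totally geodesic subvarieties in all Shimura varieties, is quasiminimal. For modular curves, Hilbert modular varieties and arithmetic ball quotients the same holds for all proper algebraic correspondences. The main ingredient is an existential closedness theorem for products $X\times W$, valid in every Shimura variety, which applies even when the image of $X$ is not dense.
\end{abstract}

\section{Introduction}

A structure on $\C$ is \emph{quasiminimal} if every definable subset of $\C$ is countable or has countable complement. Much of the work on systems of exponential equations is motivated by the following problem.

\begin{conj}[Zilber, \cite{Zil97}]
The structure $(\C,+,\cdot,\exp)$ is quasiminimal.
\end{conj}

Bays and Kirby \cite{BK} showed that this would follow from exponential algebraic closedness. The conjecture is open, but its analogue for ``raising to powers'' is known. Following Zilber \cite{Zil02}, Gallinaro \cite{Gal23} solved the systems given by products $L\times W$ with $L$ linear, and Gallinaro and Kirby \cite{GK} deduced that $\C$ with all the multivalued power functions is quasiminimal.

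A modular counterpart of these systems was introduced in \cite{Gal21}. A matrix $g\in\mathrm{SL}_2(\R)$ defines a multivalued map $w\mapsto w^g=j(gj^{-1}(w))$, and free broad systems in these maps have solutions. Aslanyan \cite{Asl} has since proved existential closedness for $j$ on $\C\setminus\R$. He also observed that it fails on the upper half plane $\HH$, even for products: for large $R$ the free broad system
\begin{equation}\label{counter}
z_1=z_3+iR,\qquad z_2=z_4+iR,\qquad j(z_1)j(z_2)=1
\end{equation}
has no solutions in $\HH^4$. The graph of $j$ defines $\R$, so quasiminimality can only be expected of weaker structures, such as the one given by the maps $w\mapsto w^g$.

These maps make sense on any Shimura variety $\pi:D\to S$, and systems of equations in them ask for points of $\pi(X)\cap W$ with $X$ totally geodesic. The method of \cite{Gal21} rests on the density of $\pi(X)$, which comes from Ratner's theorem. Eterovi\'c and Zhao \cite{EZ} formulated the existential closedness problem for Shimura varieties and solved it for varieties with dominant projection to $D$. They also state that $\pi(X)\cap W$ is Euclidean dense in $W$ for free broad products with $X$ totally geodesic \cite[Theorem 1.2]{EZ}. That statement cannot hold in full generality, and we do not use it: in Example \ref{cusp}, $X$ is free and $\pi(X)$ avoids a prescribed compact subset of $\mathcal A_g$.

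Our first result produces solutions without density. A \emph{limit} of $X$ is a component of a limit of real translates of $X$.

\begin{thmA}
Let $X\subseteq D$ and $W\subseteq S$ be Hodge generic algebraic subvarieties. Suppose that every limit $X'$ of $X$ has no constant coordinate, and that $X'\times W$ is broad. Then $\pi(X)\cap W$ is Zariski dense in $W$.
\end{thmA}

Here $S$ may have any number of simple factors, and the condition on limits excludes (\ref{counter}). If $X$ is totally geodesic, it is enough that $X\times W$ be free and broad. The same is true if $X$ is a product of \emph{proper correspondences}, that is, of algebraic subvarieties whose projections to the $\Q$-simple factors are all proper.

Applied to products of Shimura varieties, this gives our main theorem.

\begin{thmB}
The following expansions of $(\C,+,\cdot)$ are quasiminimal.
\begin{itemize}
\item[(a)] The expansion by all sets $\pi(X)$ with $X$ totally geodesic, in all Shimura varieties.
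\item[(b)] The expansion by all sets $\pi(X)$ with $X$ a proper correspondence, in all products of simple Shimura varieties uniformized by a power of $\HH$ or by a ball.
\end{itemize}
\end{thmB}

Part (a) includes all the maps $w\mapsto w^g$ on all the Siegel modular varieties. Part (b) includes the image of any algebraic subvariety in a Hilbert modular variety. It also includes the relations $\{(j(z),j(f(z)))\mid z\in\HH\}$ for all real rational functions $f$ preserving $\HH$, such as $z-1/z$. Properness cannot be dropped, since $f(z)=z+iR$ yields the set $\{j(z)\mid\Im z>R\}$. As $\HH^2$ is a special subdomain of Siegel space, (a) does not extend to all algebraic $X$ either. We make no claim about $\exp$, or about derivatives of $j$.

Section 2 collects consequences of the Ax-Schanuel theorem. In Section 3 we replace $X$ by a homogeneous limit. Limits at boundary points are used in related ways in \cite{CM,Asl}; see also \cite{LM} for closures in ball quotients. In Section 4 we show that if $\pi(X)$ is not dense then its closure contains a real arc of parallel copies of $X$. We find a solution on the complexification of this arc by induction, and then move it back to the arc by a potential-theoretic argument. Section 5 proves quasiminimality, following the strategy of \cite{BK}.

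\section{Shimura Varieties}

\subsection{Background and Notation}

A \emph{datum} is a connected adjoint Shimura datum $(\mathbf G,D)$. We write $\mathbf G=\prod_{i=1}^n\mathbf G_i$ with $\mathbf G_i$ simple over $\Q$, and $D=\prod D_i$. The \emph{coordinates} of a point are its components in the $D_i$. Let $G=\mathbf G(\R)^0$, with Lie algebra $\f g$ and Killing form $B$, and let $\check D$ be the compact dual.

A \emph{level} is a product $\Gamma=\prod\Gamma_i$ of images of neat congruence subgroups of the simply connected covers. We put $S=\Gamma\backslash D$ and write $\pi:D\to S$. Every connected Shimura variety is finitely covered by one of these, so nothing is lost by this convention.

Subvarieties are irreducible. An \emph{algebraic subvariety} of $D$ is a closed analytic subvariety $X$ which is semialgebraic. Equivalently, $X$ is an analytic component of $\hat X\cap D$, where $\hat X\subseteq\check D$ is its Zariski closure. Totally geodesic subvarieties are always complex and complete. They are linear in Harish-Chandra coordinates centred at any of their points, so they form a semialgebraic family.

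A point $x\in D$ gives a Cartan decomposition $\f g=\f k_x\oplus\f p_x$, and an element $z_x$ of the centre of $\f k_x$ such that $J=\ad z_x$ is the complex structure of $\f p_x=T_xD$. Every representation of $\mathbf G$ gives a variation of Hodge structure of weight $0$, polarized by an invariant form $Q$. Its Hodge norm satisfies
\begin{equation}\label{norm}
\|v\|_x^2\le Q(v,v)+2\|z_xv\|_x^2 .
\end{equation}
A real vector $v$ is Hodge at $x$, meaning $z_xv=0$, exactly when $x$ lies in the algebraic set $\check D_v=\{x\mid v\in F^0_x\}$. The point $x$ is \emph{Hodge generic} if this happens for no rational non-invariant $v$. A subvariety is Hodge generic if it contains such a point, and \emph{free} if moreover it has no constant coordinate.

If $\psi:D'\times D''\to D$ is the embedding of the domain of a subdatum, split according to a decomposition of its adjoint group, and $c\in D''$, we call $\psi(-,c)$ a \emph{weakly special embedding}. Its image is a \emph{weakly special subdomain}. Those containing a Hodge generic point are the fibres of the coordinate projections.

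For $I\subseteq\{1,\dots,n\}$, a subscript $I$ denotes projection to the coordinates in $I$. Given $X\subseteq D$ and $W\subseteq S$, put
$$\delta(I)=\dim X_I+\dim W_I-\dim S_I,\qquad \delta=\delta(\{1,\dots,n\}).$$
We say $X\times W$ is \emph{broad} if $\delta(I)\ge0$ for all $I$.

\subsection{Typical Intersections}

\begin{fact}[Ax-Schanuel, \cite{MPT}]\label{AS}
A component of $X\cap\pi^{-1}(W)$ of dimension greater than $\delta$ lies in a proper weakly special subdomain.
\end{fact}

Let $X^\circ$ be the set of points of $X$ at which the fibres of all the maps $X\to X_I$ have their generic dimension. Call $w\in W$ \emph{general} if it is Hodge generic and satisfies the same condition for $W$. If $W$ is Hodge generic, the remaining points form a countable union of proper subvarieties, which we call \emph{exceptional}.

\begin{lem}\label{fibre}
Let $x\in X^\circ$ with $\pi(x)$ general in $W$. Let $U\subseteq X\cap\pi^{-1}(W)$ be an irreducible analytic set through $x$, and $I$ the set of coordinates constant on $U$. Then $\dim U\le\delta-\delta(I)$.
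\end{lem}

\begin{proof}
The smallest weakly special subdomain containing $U$ is the fibre of $D\to D_I$ through $x$. Apply Fact \ref{AS} in this fibre.
\end{proof}

\begin{lem}\label{typical}
Let $W$ be Hodge generic. There is a finite union $W'$ of exceptional subvarieties such that the following hold whenever $g\in G$, $x\in gX^\circ$ and $\pi(x)\in W\setminus W'$.
\begin{itemize}
\item[(a)] If $X\times W$ is broad, then $\dim_x(gX\cap\pi^{-1}(W))=\delta$.
\item[(b)] If $\delta(I)>0$ for all $I\neq\varnothing$, then $\dim_x(gX\cap Z\cap\pi^{-1}(W))<\delta$ for every totally geodesic $Z$ not containing $gX$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\pi(x)$ is general. Then (a) follows from Lemma \ref{fibre}. So does (b) for components with a constant coordinate, and for the other components we apply Fact \ref{AS} to $gX\cap Z$.

The restriction of $\pi$ to a suitable open fundamental set is definable in $\R_{\mathrm{an},\exp}$ \cite{KUY}. Hence the points $\pi(x)$ for which (a) or (b) fails form a definable set, which is a finite union of connected real analytic manifolds. Each of these is covered by the exceptional subvarieties, and so lies in one of them.
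\end{proof}

We also use the stability of proper intersections, see \cite[\S12]{Ch}.

\begin{fact}\label{stable}
Suppose analytic sets $X_k$ of pure dimension $\dim X$ converge to $X$ near $x$, and $\dim_x(X\cap\pi^{-1}(W))=\delta\geq 0$. Then for large $k$ there are points of $X_k\cap\pi^{-1}(W)$, tending to $x$.
\end{fact}

\section{Limits of Algebraic Subvarieties}

\subsection{Background and Notation}

Let $X\subseteq D$ be algebraic of dimension $d$, and let $g_k\in G$. Along a subsequence, $g_k\hat X$ converges in the Chow variety to a cycle $Z$. By Bishop's theorem we may also assume that $g_kX$ converges on compact subsets of $D$ to a union of components of $|Z|\cap D$. Any component $X'$ of this union is a \emph{limit} of $X$. If $g_k\in\Gamma$, we call the pair $(Z,X')$ a \emph{$\Gamma$-limit}. By a diagonal argument, limits of limits are limits, and likewise for $\Gamma$-limits.

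We say $X$ \emph{does not collapse} if $\dim X'_I=\dim X_I$ for all $I$ and all limits $X'$. A totally geodesic $X$ is homogeneous, so its limits are translates of it and it does not collapse.

\begin{lem}\label{proper}
A product of proper correspondences does not collapse.
\end{lem}

\begin{proof}
It suffices to show that if $X\to D_1$ is proper, then a limit of $X_k=g_kX$ has finite fibres over $D_1$. Use bounded realizations. The projections of the $X_k$ to $D_1$ are analytic of dimension $d$, and we may assume they converge. Any point of $D_1$ then has a neighbourhood $U'\times U''$, with $U'\subseteq\C^d$, over which the $X_k$ are branched covers of $U'$ for large $k$. Their degrees are bounded by B\'ezout's theorem. So each Euclidean coordinate satisfies on $X_k$ a monic equation of bounded degree, with uniformly bounded holomorphic coefficients on $U'$. By Montel's theorem it satisfies such an equation on the limit.
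\end{proof}

We need the realization of $D$ as a Siegel domain, see \cite[III.4]{AMRT} and \cite[Chapter III]{Sat}.

\begin{fact}\label{siegel}
Let $p\in\partial D$ lie in the boundary component $F$. There is a homomorphism $\lambda\mapsto a_\lambda$ from $\R^\times$ to $G$, acting by $\lambda^k$ on $\f g_k$, where $\f g=\bigoplus_{|k|\le2}\f g_k$. There is also a Zariski open chart of $\check D$ containing $D\cup F$, with coordinates $(\tau,b,y)$, $\tau\in\f g_2\otimes\C$, such that:
\begin{itemize}
\item[(a)] $p=0$, the set $F$ is open in $\{\tau=b=0\}$, $a_\lambda(\tau,b,y)=(\lambda^2\tau,\lambda b,y)$, and $\exp\f g_2$ acts by translations in $\tau$;
\item[(b)] for an open convex cone $\mathcal C\subseteq\f g_2$ containing no line, $\Im\tau\in\mathcal C$ on $D$, and $(ie,0,y)\in D$ whenever $e\in\mathcal C$ and $(0,0,y)\in F$;
\item[(c)] the centralizer of the $a_\lambda$ contains a group $G_\ell$ which fixes $F$ pointwise and is transitive on $\mathcal C$, and a group $G_h$ which centralizes $\f g_2$ and is transitive on $F$.
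\end{itemize}
\end{fact}

\subsection{Hodge Generic Limits}

The next lemma is proved by the linearization method for expanding curves, as in \cite{Sha09}.

\begin{lem}\label{generic}
Let $c(t)\in\check D$ and $g(t)\in G$ be real analytic near $t=0$, with $c$ contained in no $\check D_v$ for $v$ rational and non-invariant. Extend $c$ holomorphically, and suppose that for some $o\in D$
$$a_\lambda^{-1}g(t)^{-1}c(t+i\lambda^2)\to o\quad\text{as }\lambda\to0,\text{ uniformly in }t.$$
Then for almost every small $t_0$ there are $t_k\to t_0$, $\lambda_k\to0$ and $\gamma_k\in\Gamma$ such that $\gamma_kg(t_k)a_{\lambda_k}$ converges to some $g_\infty$ with $g_\infty o$ Hodge generic.
\end{lem}

\begin{proof}
Let $T$ be a small compact interval. For $v\ne0$ in a real representation, write $v(t,\lambda)=a_\lambda^{-1}g(t)^{-1}v=\sum_k\lambda^{-k}v_k(t)$. Norms are taken at $o$.

\textbf{Claim}: If $v_k\equiv0$ for $k>0$ and $z_ov_0\equiv0$, then $c\subseteq\check D_v$ and $v_0\not\equiv0$.

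\textbf{Proof of Claim}: The components of $v$ of type other than $(0,0)$ at $c(t+i\lambda^2)$ tend to $0$ in norm, uniformly in $t$. By Griffiths' curvature formula, the lowest Hodge component of a flat section has subharmonic log-norm \cite[\S7]{Sch}. Such a function cannot tend to $-\infty$ along a boundary arc. So $v$ is Hodge along $c$, and its norm there is the non-zero constant $Q(v,v)^{1/2}$. This proves the claim.

In particular the linear map $v\mapsto(v_k)_{k\ge0}$ is injective. So for some $c_0>0$, depending on the representation,
\begin{equation}\label{expand}
\sup_{t\in T}\|v(t,\lambda)\|\ge c_0\|v\|\qquad(0<\lambda\le1).
\end{equation}
The coordinates of the functions $v(-,\lambda)$ lie in a finite-dimensional space of analytic functions. By \cite[Proposition 3.4]{KM} they are $(C,\alpha)$-good: on any subinterval, the proportion of points where the absolute value is less than $\epsilon$ times its supremum is at most $C\epsilon^\alpha$. By (\ref{expand}) for $\bigwedge\f g$ and quantitative non-divergence \cite[Theorem 5.2]{KM}, the images of Lebesgue measure under $t\mapsto(t,\Gamma g(t)a_\lambda)$ form a tight family. Let $\nu$ be a limit of them as $\lambda\to0$. It suffices to show that $go\notin\Gamma\check D_v$ for $\nu$-almost all $(t,\Gamma g)$, for each rational non-invariant $v$.

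For $v'\in\Gamma v$ put $\phi_{v'}(t)=\|z_ov'(t,\lambda)\|$. By (\ref{norm}) and (\ref{expand}), only finitely many $v'$ satisfy $\sup_T\phi_{v'}\le1$ for some $\lambda\le1$. Applying (\ref{norm}) and the claim to these, we find $\eta\in(0,1)$ such that $\sup_T\phi_{v'}\ge\eta$ for all $v'$ and all small $\lambda$.

Let $\mathcal K\subseteq\Gamma\backslash G$ be open and relatively compact. By (\ref{norm}) there is $m$ such that, if $\Gamma g(t)a_\lambda\in\mathcal K$, then $\phi_{v'}(t)<1$ for at most $m$ vectors $v'$. Consider those components of the sets $\{\phi_{v'}<\eta\}$ which contain such a $t$, and mark one such $t$ in each. A point of $T$ lies in at most $2m$ of these intervals, since those whose marks are on a given side of it all contain the nearest of these marks. On each interval $\sup\phi_{v'}=\eta$. Hence the set of $t$ with $\Gamma g(t)a_\lambda\in\mathcal K$ and $\min_{v'}\phi_{v'}(t)<\epsilon$ has measure at most $2mC(\epsilon/\eta)^\alpha|T|$. These are open conditions on $\Gamma g(t)a_\lambda$, so the bound passes to $\nu$. Now let $\epsilon\to0$.
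\end{proof}

\subsection{Homogeneous Limits}

\begin{prop}\label{homog}
A Hodge generic $X$ has a $\Gamma$-limit $(Z,X')$ such that $X'$ is Hodge generic and the connected stabilizer of $Z$ in $G$ has an open orbit in $X'$.
\end{prop}

\begin{proof}
For $\xi\in\f g$ let $\mu_\xi(x)=B(\xi,z_x)$ be the moment map. It is constant on a subvariety exactly when the vector field of $\xi$ is orthogonal to that subvariety. Call a subalgebra of $\f g$ \emph{triangular} if its elements have real eigenvalues. Such an algebra is solvable, and its non-zero vector fields have no zeros in $D$.

Consider tuples $(Z,X',\f r,Y)$ such that:
\begin{itemize}
\item $(Z,X')$ is a $\Gamma$-limit with $X'$ Hodge generic;
\item $\f r$ is triangular and preserves $Z$;
\item $Y\subseteq X'$ is algebraic, and $\mu_\xi$ is constant on $Y$ for all $\xi\in\f r$;
\item $\dim\f r+2\dim Y\ge2d$.
\end{itemize}
One such tuple is $(\hat X,X,0,X)$. For any of them, the translates of $Y$ by the group of $\f r$ cover an open subset of $X'$. Thus we may assume $Y$ is Hodge generic, and we are done if $\dim Y=0$. Suppose $m=\dim Y>0$. We construct a tuple with smaller $m$.

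\emph{The boundary of $Y$.} The frontier of $Y$ in the smooth locus of $\hat Y$ is semialgebraic of real codimension one. So it contains an analytic hypersurface $M$ which lies in one orbit $Gp\subseteq\partial D$ and has a side contained in $Y$. Take the chart of Fact \ref{siegel} and, shrinking $M$, an analytic map $g:M\to G$ with $g(\sigma)p=\sigma$. Let $Y_\sigma$ and $M_\sigma$ be the translates of $\hat Y$ and $M$ by $g(\sigma)^{-1}$.

Let $q\in M_\sigma\cap F$. For every non-zero functional $\ell$ which is non-negative on $\mathcal C$, the pluriharmonic function $\ell(\Im\tau)$ is positive on one side of $M_\sigma$ and vanishes at $q$. By Hopf's lemma its differential on $T_qY_\sigma$ is a positive multiple of the inner conormal. Therefore
$$d\tau(T_qY_\sigma)=\C e'\ \text{ for some }e'\in\mathcal C,\qquad T_qM_\sigma=T_qY_\sigma\cap\{\Im d\tau=0\}.$$
In particular $T_qM_\sigma\cap T_qF=T_qY_\sigma\cap T_qF$. Shrink $M$ so that the map $\sigma\mapsto g(\sigma)F$ has constant rank. Then the sets $E_\sigma=M_\sigma\cap F$ are, near $p$, complex manifolds of some dimension $m'<m$. They are open in $Y_\sigma\cap F$ and vary continuously with $\sigma$. The line $\C e'$ is real and holomorphic in $q\in E_\sigma$, hence constant. Adjusting $g$ by $G_\ell$, we may assume it equals $\C e$ for one fixed $e\in\mathcal C$. Put $o=(ie,0,0)$.

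\emph{Passing to the limit.} The Chow points of $Z$ and $\hat Y$ and the Pl\"ucker point of $\f r$ are lines in representations of $G$. Consider the leading terms in $\lambda$ of their translates by $a_\lambda^{-1}g(\sigma)^{-1}$. For $\sigma_0$ outside a proper analytic subset of $M$ these terms do not vanish, so the translates have limits $Z^0$, $Y^0$, $\f r^0$ as $(\sigma,\lambda)\to(\sigma_0,0)$.

Let $\vartheta_k$ be the $\f g_k$-component of $g^{-1}dg$. Choose an analytic curve $c$ in $M$ with $\vartheta_2(c')=e$, through a point outside that subset and outside all $\check D_v$ with $v$ rational and non-invariant. By Taylor's formula, Lemma \ref{generic} applies to $c$ and $g\circ c$. It gives $\sigma_k\to\sigma_0$ with $\sigma_0$ as above, $\lambda_k\to 0$ and $\gamma_k$, such that $h_k=g(\sigma_k)a_{\lambda_k}$ satisfies $\gamma_kh_k\to g_\infty$ with $g_\infty o$ Hodge generic.

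The three limits are invariant under the $a_\lambda$. Moving $\sigma$ for time $t\lambda^2$ along a vector field with $\vartheta_2=e$ multiplies $g(\sigma)a_\lambda$ on the right by an element tending to $\exp(te)$. Similarly, moving for time $t\lambda$ along a field in $\ker\vartheta_2$ gives in the limit $\exp(t\vartheta_1)$, evaluated on that field at $\sigma_0$. So the limits are invariant under these groups as well. The kernel of $\vartheta_2$ is the complex tangent space of $M$, and its image in the $b$-direction has real dimension $2(m-1-m')$. Altogether the limits are preserved by a triangular algebra
$$\f s\subseteq\operatorname{Lie}\{a_\lambda\}+\f g_1+\f g_2,\qquad\dim\f s\ge2(m-m').$$

\emph{The new tuple.} Pass to a subsequence so that $h_k^{-1}Y$ and $h_k^{-1}X'$ converge in $D$. Moving from $E_{\sigma_k}$ along the inner normal by a distance of order $\lambda_k^2$, we see that the first limit contains
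$$\{(ie,0,y)\mid(0,0,y)\in E_{\sigma_0}\}.$$
Let $Y'\ni o$ be the $m'$-dimensional algebraic subvariety containing this set. Choose components $Y''$ and $X''$ of the two limits with $Y'\subseteq Y''\subseteq X''$.

The functions $\mu_\xi$ with $\xi\in\f r^0$ are constant on $Y''$, while $\f s$ is tangent to $Y''$. Hence $\f r^0\cap\f s=0$. As $\f s$ normalizes $\f r^0$, the sum $\f r'=\f r^0+\f s$ is solvable, and it is triangular by Lie's theorem. It preserves $Z^0$, and $\dim\f r'+2m'\ge2d$.

Finally $Y'\subseteq G_ho$, and $\mu_\xi$ is constant on $G_ho$ for $\xi\in\f s$. Indeed $G_h$ centralizes the $a_\lambda$ and $\f g_2$, while $a_{-1}$ fixes $G_ho$ and acts as $-1$ on $\f g_1$. So the translate of $(Z^0,X'',\f r',Y')$ by $g_\infty$ is the required tuple.
\end{proof}

\section{Existential Closedness}

\subsection{Closures of Totally Geodesic Subvarieties}

Let $\Lambda$ be a free totally geodesic subvariety of dimension $d$, and $o\in\Lambda$ a Hodge generic point. Then $\f m=T_o\Lambda\subseteq\f p_o$ is a $J$-stable Lie triple system, and $\Lambda=Lo$, where $L$ is the connected group with Lie algebra $\f l=\f m+[\f m,\f m]$. This group is semisimple without compact factors. Let $\mathbf H$ be the smallest $\Q$-subgroup containing $L$, and $H=\mathbf H(\R)^0$.

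\begin{fact}[\cite{Rat}, {\cite[Proposition 3.2]{Sha91}}]\label{ratner}
The closure of $\Gamma L$ is $\Gamma H$, and $\Gamma_H=\Gamma\cap H$ is a lattice in $H$.
\end{fact}

The sets $\pi(Ho)$ are studied in \cite{UY}. Freeness does not force $H=G$.

\begin{exa}\label{cusp}
Take a Hodge generic point $o$ of Siegel space, $g\ge2$, at which some non-zero $v\in\mathbb Z^{2g}$ has very small Hodge norm. Let $L$ be the symplectic group of the orthogonal complement of the complex line through $v$. Then $\Lambda=Lo$ is free and totally geodesic. The norm of $v$ is constant on it, so $\pi(\Lambda)$ misses any compact subset of $\mathcal A_g$ fixed in advance.
\end{exa}

\begin{lem}\label{central}
If $H\ne G$, the connected centralizer of $L$ in $H$ does not fix $o$.
\end{lem}

\begin{proof}
Assume that it does. The group $\mathbf H$ is perfect, so its radical is unipotent. Let $\f a$ be the centre of the Lie algebra of the radical. Superscripts $\pm$ denote the $\pm i$-eigenspaces of $J$. Any $\xi\in[\f m^+,\f a_\C]$ lies in $\f k_{o,\C}+\f p_o^+$, and
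$$0=B(z_o,[\xi,\bar\xi])=iB(\xi^+,\overline{\xi^+}).$$
So $\xi\in(\f a\cap\f k_o)_\C=0$. Thus $\f a$ centralizes $\f l$, hence fixes $o$, hence vanishes. So $\f h$ is semisimple.

Extend the Cartan involution of $\f l$ at $o$ to one of $\f h$, and then to one of $\f g$, belonging to a point $x$. Write $o=\exp(\xi)x$ with $\xi\in\f p_x$. The involutions at $o$ and $x$ agree on $\f l$, and their product is $\Ad\exp(2\xi)$. So $\xi$ centralizes $\f l$. Hence $z_x$ and $z_o$ act on $\f l$ in the same way, as some $z_L\in\f l\cap\f k_o$.

The space $\f m_1=\{\eta\in\f h\cap\f p_x\mid[z_x,\eta]\in\f h\}$ contains $\f m$ and is stable under $\f h\cap\f k_x$. Therefore $\f h_1=\f m_1+[\f m_1,\f m_1]$ is an ideal of $\f h$ containing $\f l$. The element $z_x$ acts on it as some $z_1\in\f h_1\cap\f k_x$. Since $z_1-z_L$ centralizes $\f l$, the element $z_1$ fixes $o$ as well as $x$, and $[z_1,\xi]=0$.

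Now $\xi^+$ is killed by $z_1$ and by $\f m_1^+$. So $-i\ad z_1$ has non-positive eigenvalues on the $\f h_1$-module generated by $\xi^+$. Its trace there is zero, so it acts trivially, and then so does $\f m_1=[z_1,\f m_1]$. Thus $\xi$ centralizes $\f h_1$, and $z_o=\Ad(\exp\xi)z_x$ normalizes $\f h_1$.

The complementary ideal of $\f h$ centralizes $\f l$, so it fixes $o$ and commutes with $z_o$. Hence the rational line $\bigwedge^{\dim\f h}\f h$ is Hodge at $o$, and $\f h$ is an ideal of $\f g$. As $\Lambda$ has no constant coordinate, $\f h=\f g$.
\end{proof}

\subsection{Moving Intersections along a Curve}

Let $\Delta$ be a connected Riemann surface. Let $\iota:\Lambda\times\Delta\to D$ be holomorphic and $L$-equivariant, and an embedding on each \emph{slice} $\Lambda\times\{s\}$. For $h\in H$ put $\pi_h=\pi\circ h\circ\iota$.

\begin{prop}\label{move}
Let $W\subseteq S$ have codimension $d$, and let $W_1\subsetneq W$ be Zariski closed. Suppose some point of $\pi_1^{-1}(W\setminus W_1)$ is isolated in the intersection of $\pi_1^{-1}(W)$ with its slice. Then every real analytic arc in $\Delta$ contains a point $s$ such that $\pi_h(\Lambda\times\{s\})$ meets $W\setminus W_1$ for some $h\in H$.
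\end{prop}

The idea is that the average number of solutions on a slice behaves like a logarithmically subharmonic function of $s$. We weight each solution by a small power of a Jacobian, which controls both degenerate solutions and solutions near the cusps.

\begin{proof}
\textbf{Step 1: equations.} Consider the line bundles $\iota^*K_D^a\otimes K_\Lambda^b$ with their $L$-invariant metrics. A family of holomorphic sections $f_h$, analytic in $h\in\Gamma_H\backslash H$, is \emph{admissible} if $f_{h\ell}=\ell^*f_h$ for $\ell\in L$, and $\|f_h\|$ is bounded over each compact subset of $\Delta$, uniformly in $h$. Cusp forms on $S$ pull back to admissible sections. If $f_0,\dots,f_d$ are admissible sections of one bundle, Cauchy's estimates show that the Wronskian
$$\operatorname{Wr}(f)=f_0^{d+1}\,d_\Lambda(f_1/f_0)\wedge\dots\wedge d_\Lambda(f_d/f_0)$$
is admissible, where $d_\Lambda$ is the differential along slices.

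The given isolated point persists when $(h,s)$ is perturbed. So there is an analytic function $p(h,s)$ on a connected open set whose graph $\mathcal G$ consists of points mapped to $W\setminus W_1$, each isolated in its slice. Choose a cusp form $F_0$ of large weight which vanishes on $W_1$ but not identically on $\mathcal G$.

Let $\mathcal R$ be the ring of quotients of admissible sections whose denominator is not identically zero on $\mathcal G$, and $\f I$ the ideal of elements vanishing on $\mathcal G$. Ratios of cusp forms provide local equations of $W$ and local coordinates on slices. By Cramer's rule, $\mathcal R$ is closed under partial derivatives in any such coordinates taken from $\mathcal R$.

Take $u_1,\dots,u_j\in\f I$ with the $d_\Lambda u_i$ generically independent on $\mathcal G$, and with $j$ maximal. If $j<d$, complete them to coordinates. By maximality, the derivative in the last coordinate preserves $\f I$. The equations of $W$ then vanish to infinite order along a curve in the slice, which is impossible. So $j=d$.

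Write $u_i=f_i/f_0$ with $F_0$ dividing $f_0$, and put $\varpi=f_0\operatorname{Wr}(f)$. For each $h$ the sets
$$M_j=\{\varpi\ne0,\ u_1=\dots=u_j=0\}\subseteq\Lambda\times\Delta$$
are manifolds, as are their slices $M_j(s)$, and $M_d\to\Delta$ is a local biholomorphism. Let $M$ be the union of the components of $M_d$ which $\pi_h$ maps into $W$. Then $\pi_h(M)\subseteq W\setminus W_1$, and the family $M$ contains an open part of $\mathcal G$.

\textbf{Step 2: averages.} Fix a non-zero smooth function $\beta\ge0$ on $\Lambda$ with compact support. For an $L$-equivariant family of measures $m_h$, put $\langle m\rangle=\int_{\Gamma_H\backslash H}\int\beta\,dm_h$. If $A_h$ is an equivariant family of one-dimensional currents, with uniformly locally bounded mass and supported over a compact subset of $\Delta$, then
\begin{equation}\label{stokes}
\langle dA\rangle=0.
\end{equation}
Indeed the average of the projections of $A_h$ to $\Lambda$ is an $L$-invariant one-dimensional current, and such a current vanishes.

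Work over a relatively compact coordinate disc $\{|s|<1\}$. Let $\omega$ be the K\"ahler form of $\Lambda$ and $\alpha=i\,ds\wedge d\bar s$. The curvatures of our bundles are bounded by multiples of $\omega+\alpha$. Rescaling the metrics, assume that $\rho=\log\|\varpi\|\le0$ and $\psi_j=-\log\|f_j\|\ge0$. All constants below are independent of $h$.

By Cauchy's estimates, $(u_1,\dots,u_d,s)$ is a coordinate system on a ball around each point of $M_0$, with inverse radius and distortion bounded by a constant times a power of $e^{-\rho}$. Covering by such balls gives $C,K$ such that, over the support of $\beta$,
$$\operatorname{vol}\big(M_{j-1}\cap\{\rho\ge-r,\ |u_j|\le e^{-t}\}\big)\le Ce^{Kr-2t}\qquad(r\ge 0,\ t\in\R).$$
We have $\|f_j\|\ge C^{-1}|u_j|e^\rho$. Summing over the shells $r-1\le|\rho|\le r$, we therefore get
\begin{equation}\label{log}
\psi_j\le C(1+|\rho|)+E_j,\qquad E_j\ge0,\qquad\int_{M_{j-1}}\beta E_j\le C.
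\end{equation}
The same holds on each slice.

Let $\kappa$ range over a sequence of smooth convex functions which vanish near $-\infty$, satisfy $0\le\kappa'\le\exp$, and increase to $\exp$. For $0<\epsilon\le1$ and $\chi=(1-|s|^2)^2$, the function $\Phi=\kappa(\epsilon\rho+\log\chi)$ satisfies
$$-dd^c\Phi\le Ce^{\epsilon\rho}(\epsilon\chi\omega+\alpha).$$
On its support $\rho$ is bounded, so (\ref{stokes}) applies to $(\Phi\,d^c\psi_j-\psi_j\,d^c\Phi)\wedge[M_{j-1}]\wedge\omega^q$, where $q=d+1-j$. With the Poincar\'e-Lelong formula this gives
\begin{equation}\label{PL}
\langle\Phi\,[M_j]\wedge\omega^q\rangle\le\big\langle\big(C\Phi(\omega+\alpha)-\psi_j\,dd^c\Phi\big)\wedge[M_{j-1}]\wedge\omega^q\big\rangle .
\end{equation}
There is an analogous inequality on each slice, with $q=d-j$ and without $\chi$ and $\alpha$.

Put $n_j(s)=\langle[M_j(s)]\wedge\omega^{d-j}\rangle$. Since $\epsilon|\rho|e^{\epsilon\rho}\le1$, the inequalities on slices give $n_j(s)\le C(n_{j-1}(s)+1)$ when $\kappa\to\exp$ and $\epsilon\to0$. So all the $n_j$ are bounded.

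Put $b_j(\epsilon)=\langle\chi e^{\epsilon\rho}[M_j]\wedge\omega^{d+1-j}\rangle$, so that $b_0=0$. By (\ref{log}) and (\ref{PL}),
$$b_j(\epsilon)\le Cb_{j-1}(\epsilon/2)+C+C\big\langle|\rho|e^{\epsilon\rho}\,\alpha\wedge[M_{j-1}]\wedge\omega^{d+1-j}\big\rangle.$$
The last term integrates $|\rho|e^{\epsilon\rho}$ against a measure of finite mass $\int n_{j-1}\alpha$. By dominated convergence it is $o(1/\epsilon)$. By induction on $j$,
\begin{equation}\label{small}
\epsilon\,b_d(\epsilon)\to0\quad\text{as }\epsilon\to0.
\end{equation}

\textbf{Step 3: the maximum principle.} Let $N(s)=\langle[M(s)]\rangle$. This function is locally bounded, lower semicontinuous by Fatou's lemma, and not identically zero by Step 1.

Let $\Omega\subseteq\{|s|<1/2\}$ be a disc or half-disc, and suppose $N$ vanishes on an open arc of $\partial\Omega$. We show that it vanishes at every $s_0\in\Omega$. Let $\eta$ be a harmonic polynomial with $\eta(s_0)>0$ and $\eta\le0$ on the rest of $\partial\Omega$. The function
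$$P(s)=\langle\kappa(\epsilon\rho+\eta)\,[M(s)]\rangle$$
is continuous, and on $\partial\Omega$ it is at most $C_0=\sup_{\partial\Omega}N$. We have
$$dd^c\kappa(\epsilon\rho+\eta)\ge-C_\eta\,\epsilon e^{\epsilon\rho}(\omega+\alpha).$$
By (\ref{stokes}), it follows that $dd^cP\ge-\nu_\epsilon$ on $\Omega$, where $\nu_\epsilon$ is independent of $\kappa$ and has mass $O(\epsilon\,b_d(\epsilon)+\epsilon)$. Hence $P$ is at most $C_0$ plus the Green potential of $\nu_\epsilon$. By (\ref{small}) this potential tends to $0$ in $L^1(\Omega)$.

Letting $\kappa\to\exp$ and then $\epsilon\to0$, we get $e^\eta N\le C_0$ almost everywhere on $\Omega$. The same holds for all positive integer multiples of $\eta$. So $N=0$ almost everywhere near $s_0$, and $N(s_0)=0$ by semicontinuity.

Suppose now that $N$ vanishes on a real analytic arc. Using a half-disc, we see that $\{N=0\}$ has non-empty interior. Using discs, we see that this interior is closed. Then $N\equiv0$, a contradiction.
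\end{proof}

\subsection{Intersections}

For a connected real algebraic subgroup $R\le G$, let $\hat R$ be the connected group of elements fixing all $R$-fixed vectors in all algebraic representations of $G$. Then $R$ is epimorphic in $\hat R$ \cite{BB}, so the theorem of Shah and Weiss gives the following.

\begin{fact}[\cite{SW}]\label{SW}
Every closed $R$-invariant subset of $\Gamma\backslash G$ is $\hat R$-invariant.
\end{fact}

\begin{thm}\label{Main}
Let $X\subseteq D$ and $W\subseteq S$ be Hodge generic algebraic subvarieties. Suppose that every limit $X'$ of $X$ has no constant coordinate, and that $X'\times W$ is broad. Then $\pi(X)\cap W$ is Zariski dense in $W$.
\end{thm}

\begin{proof}
By descending induction on $d=\dim X$, the case $X=D$ being trivial. Let $W_1\subsetneq W$ be Zariski closed. We must find a point of $\pi(X)$ in $W\setminus W_1$.

\emph{Suppose first that $X=\Lambda$ is totally geodesic.} If $\delta>0$, take a general point of $W\setminus W_1$ at which $W$ is smooth and all projections have maximal rank. Replace $W$ by the component through it of a general hyperplane section through it. This lowers $\dim W_I$ only if $\dim W_I=\dim W$, and in that case $\delta(I)\ge\delta>0$. So we may assume $\delta=0$. Enlarge $W_1$ to contain the set $W'$ of Lemma \ref{typical}. Then, for every $g\in G$, all points of $g\Lambda\cap\pi^{-1}(W\setminus W_1)$ are isolated.

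It suffices to find such a point with $g\in H$. Indeed, by Fact \ref{ratner}, $g\Lambda$ is then a limit of $\Gamma$-translates of $\Lambda$, and Fact \ref{stable} applies. If $H=G$ this is immediate, so suppose $H\ne G$.

The Lie algebra of the centralizer of $L$ in $G$ is stable under $z_o$. So the orbit $D'$ of $o$ under its identity component is totally geodesic. The map $(\ell o,y)\mapsto\ell y$ embeds $\Lambda\times D'$ in $D$, and it is addition in Harish-Chandra coordinates at $o$. By Lemma \ref{central}, the orbit of $o$ under the centralizer of $L$ in $H$ contains a semialgebraic analytic arc through $o$. This arc lies in an algebraic curve in $D'$. Let $\Delta$ be the normalization of that curve, $\iota:\Lambda\times\Delta\to D$ the resulting map, and $X^+$ its image.

The subvariety $X^+$ is algebraic and Hodge generic, of dimension $d+1$. It is a union of $G$-translates of $\Lambda$, so each of its limits contains such a translate. By induction, $\pi(X^+)$ meets $W\setminus W_1$, and Proposition \ref{move} applies. The slices over the arc are $H$-translates of $\Lambda$, so we obtain the required $g$.

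\emph{Now let $X$ be arbitrary.} Take $(Z,X')$ as in Proposition \ref{homog}, and let $R$ be the connected stabilizer of $Z$. Let $o$ be a Hodge generic point of an open $R$-orbit in $X'$. Then $o\in(X')^\circ$, and $|Z|$ coincides with $X'$ near $o$.

If $v$ is fixed by $R$, then $\|v\|_x^2$ is constant on $Ro$. Its Levi form at $o$ in the direction $\xi\in\f p_o$ is a positive multiple of $\|\xi v\|^2+\|(J\xi)v\|^2$. Hence $T_oX'$ is contained in the $J$-stable Lie triple system
$$\f m=\{\xi\in\f p_o\mid\xi,J\xi\in\operatorname{Lie}\hat R\}.$$
Let $\Lambda=Lo$ be the corresponding totally geodesic subvariety, so that $L\le\hat R$. Since $\dim\Lambda_I\ge\dim X'_I$ for all $I$, it is free and $\Lambda\times W$ is broad.

Enlarge $W_1$ to contain the set $W'$ given by Lemma \ref{typical} for $X'$. By the first case, or by induction if $\dim\Lambda>d$, there is $\ell\in L$ with $\pi(\ell o)\in W\setminus W_1$. Then $\ell X'\cap\pi^{-1}(W)$ has dimension $\delta$ at $\ell o$.

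By Fact \ref{SW}, $\ell$ is in the closure of $\Gamma R$. So $(\ell Z,\ell X')$ is a $\Gamma$-limit, and some $\Gamma$-translates of $X$ converge to $\ell X'$ near $\ell o$. Fact \ref{stable} completes the proof.
\end{proof}

\section{Quasiminimality}

\subsection{Background and Notation}

Fix a class of data which contains that of the modular curve, and is closed under products and under passing to the sources of weakly special embeddings.

\begin{defn}
A class $\mathcal X$ of algebraic subvarieties of the corresponding domains is \emph{tame} if:
\begin{itemize}
\item[(T1)] it contains the weakly special subdomains, and is closed under products and components of intersections;
\item[(T2)] for a weakly special embedding $\phi$, we have $X\in\mathcal X$ if and only if $\phi(X)\in\mathcal X$;
\item[(T3)] if $X\in\mathcal X$ then $X_I\in\mathcal X$, and all fibres of $X\to X_I$ have pure dimension $\dim X-\dim X_I$;
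\item[(T4)] no member collapses.
\end{itemize}
\end{defn}

\begin{lem}\label{tame}
The following classes are tame.
\begin{itemize}
\item[(a)] The totally geodesic subvarieties, for all data.
\item[(b)] The products of proper correspondences, for the data in which each $D_i$ is a power of $\HH$ or a ball.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is clear. In (b), the group $\mathbf G_i$ has no pair of commuting semisimple $\Q$-subgroups with non-compact real points. For a ball, this is because $G_i$ has real rank one. For a power of $\HH$, such subgroups would both project onto each factor $\mathrm{PGL}_2$ of $\mathbf G_{i,\C}$. So each coordinate of a weakly special embedding is either constant or a closed embedding of a single simple factor, which is again of the same kind. This gives (T2).

Points are proper correspondences. Given two products of proper correspondences, link two indices if they belong to a common factor of either product. On the intersection, if one coordinate is bounded then so are all those joined to it by a chain of links. This gives (T1). A projection of a proper correspondence to a non-empty set of coordinates is finite and proper, which gives (T3). Finally, (T4) is Lemma \ref{proper}.
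\end{proof}

Let $\mathcal X$ be tame. By a countable chain construction, any finite sets of members of $\mathcal X$ and of complex numbers lie in a countable subclass $\mathcal X_0$ and a countable algebraically closed field $k$ with the properties below. Here a \emph{$k$-point} is a point $x$ with $\pi(x)\in S(k)$, and a weakly special embedding $\psi(-,c)$ is \emph{over $k$} if $c$ is a $k$-point.
\begin{itemize}
\item All our Shimura varieties, and the maps induced by morphisms of data, are defined over $k$.
\item $\mathcal X_0$ satisfies (T1)--(T3) for weakly special embeddings and subdomains over $k$.
\item If $X\in\mathcal X_0$ and $W$ is defined over $k$, the isolated points of $X\cap\pi^{-1}(W)$ are $k$-points.
\end{itemize}

\begin{defn}
A point $x\in D$ is \emph{marked} if it is Hodge generic and none of its coordinates is a $k$-point. Let $X(x)$ be the smallest member of $\mathcal X_0$ containing $x$, and $W(x)$ the Zariski closure of $\pi(x)$ over $k$. Put
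$$\delta(x)=\dim X(x)+\dim W(x)-\dim D.$$
Let $K(x)$ be the field generated over $k$ by the images of $x$ at all levels.

An \emph{extension} of $x$ is a marked point of the form $(x,u)$. We say $x$ is \emph{strong} if $\delta(y)\ge\delta(x)$ for all extensions $y$. We write $x\sim x'$ if $x,x'\in D$ are marked, $X(x)=X(x')$, and $W(x)=W(x')$ at every level.
\end{defn}

By (T1) and (T3) we have $X(x)_I=X(x_I)$. So for $X(x)\times W(x)$ the number $\delta(I)$ equals $\delta(x_I)$. Also, $\pi(x)$ is general in $W(x)$.

Every point is the image of a marked point under a weakly special embedding over $k$: pass to its Mumford-Tate datum and fix the coordinates which are $k$-points. If the point is $(x,u)$ with $x$ marked, the resulting marked point is an extension of $x$. We call it the \emph{join} of $x$ and $u$.

\begin{lem}\label{positive}
If $x$ is marked and $\dim D>0$, then $\delta(x)\ge1$. If $x$ is strong, it has only countably many extensions $y$ with $\delta(y)=\delta(x)$.
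\end{lem}

\begin{proof}
As $x$ is not a $k$-point, it lies on a component of $X(x)\cap\pi^{-1}(W(x))$ of positive dimension. Lemma \ref{fibre} gives $\delta(x)>\delta(x_I)$ for some proper subset $I$, and the first statement follows by induction.

For the second, Lemma \ref{fibre} shows that $y$ is isolated in the fibre of $X(y)\cap\pi^{-1}(W(y))$ over $x$. There are only countably many such fibres.
\end{proof}

The next lemma plays the role of the open image conditions in \cite{DH}.

\begin{lem}\label{open}
For each marked $y$ there is a level such that the preimage of $W(y)$ at every finer level is irreducible.
\end{lem}

\begin{proof}
The variety $W(y)$ is free. By Andr\'e's theorem \cite{And} its connected algebraic monodromy group is normal in $\mathbf G$. This group is non-trivial in each factor, so it equals $\mathbf G$. By strong approximation for finitely generated Zariski dense subgroups \cite{Nor}, the monodromy has open closure in the finite adelic points of the simply connected cover. Take a principal congruence level inside this open subgroup.
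\end{proof}

\subsection{Extensions}

\begin{prop}\label{extend}
Let $x\sim x'$ be strong, and let $y$ be an extension of $x$ with $\delta(y)=\delta(x)$. Then $x'$ has an extension $y'\sim y$.
\end{prop}

\begin{proof}
An extension of a strong point with the same value of $\delta$ is strong. So we may assume that $\delta$ is strictly larger on every extension strictly between $x$ and $y$. Fix a level as in Lemma \ref{open}, and put $X=X(y)$ and $W=W(y)$.

It suffices to find a marked $y'\in X\cap\pi^{-1}(W)$ over $x'$. Indeed we then have $\delta(y')\ge\delta(x')=\delta(y)$, which forces $X(y')=X$ and $W(y')=W$. By the choice of level, $y'\sim y$.

Let $X^*$ and $W^*$ be components of the fibres of $X$ over $x'$ and of $W$ over $\pi(x')$, viewed in the new coordinates. The variety $W^*$ contains a generic point of $W$ over $k$, so it is Hodge generic. If a member of $\mathcal X_0$ properly contained in $X$ meets $X^*$, then it projects onto $X(x')$, and by (T3) it meets $X^*$ in a smaller dimension. So a very general point of $\{x'\}\times X^*$ lies in no such member. Such a point is marked, because $y$ is. In particular $X^*$ is Hodge generic.

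Let $A$ be the index set of $x$. By (T3) and the genericity of $\pi(x')$, the numbers attached to $X^*\times W^*$ are
$$\delta^*(I)=\delta(y_{A\cup I})-\delta(x)\ge0.$$
Suppose a coordinate $i$ is constant on $X^*$. Then $\delta^*(\{i\})\le0$, so $i$ is the only new coordinate, $X^*$ is a point and $W^*=S_i$. This point gives $y'$.

Otherwise Theorem \ref{Main} applies to $X^*\times W^*$, by (T4). Let $W'$ be given by Lemma \ref{typical} for $X$ and $W$. It is defined over $k$, so it does not contain $\{\pi(x')\}\times W^*$. We thus find $y'\in X$ over $x'$ with $\pi(y')\in W\setminus W'$.

Suppose $y'$ is not marked. Then $y'=\phi(y'')$, where $y''$ extends $x'$ and $\phi$ is a weakly special embedding over $k$ onto a proper subdomain $Z$. At a fine enough level, $\phi$ maps $X(y'')\cap\pi^{-1}(W(y''))$ into $X\cap Z\cap\pi^{-1}(W)$. The latter set therefore has dimension at least $\delta(y'')\ge\delta(x')=\delta(y)$ at $y'$. But $Z$ does not contain $X$, and Lemma \ref{typical}(b) applies by Lemma \ref{positive}. This is a contradiction.
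\end{proof}

\begin{thm}\label{QM}
For every tame class $\mathcal X$, the structure $(\C,+,\cdot,(\pi(X))_{X\in\mathcal X})$ is quasiminimal. In particular this holds for the two classes of Lemma \ref{tame}.
\end{thm}

\begin{proof}
Given a formula with parameters, choose $\mathcal X_0$ and $k$ containing its predicates and parameters. Each pair $x\sim x'$ of strong points gives a $k$-isomorphism $\sigma:K(x)\to K(x')$. We show that these maps form a back-and-forth system.

They preserve the predicates. Let $w=\pi(u)$ be defined over $K(x)$, with $u\in X\in\mathcal X_0$, and let $y$ be the join of $x$ and $u$. Then $\pi(y)$ is algebraic over $K(x)$, so $\delta(y)\le\delta(x)$, and equality holds. Take $y'$ from Proposition \ref{extend}. If $(x,u)=\phi(y)$, then $\phi(X(y))\subseteq D\times X$. So $\phi(y')=(x',u')$ with $u'\in X$, and $\sigma(w)=\pi(u')$. The same argument applies to $\sigma^{-1}$.

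Next we extend $\sigma$ to any $a\in\C$. Call $a$ \emph{bound} over $x$ if $a\in K(y)$ for an extension $y$ with $\delta(y)=\delta(x)$. For such $a$, Proposition \ref{extend} applies.

If $a=j(\tau)$ is not bound, then the join of $x$ and $\tau$ is $(x,\tau)$, and $\delta$ exceeds $\delta(x)$ on all its extensions. Since $\delta(x,\tau)\le\delta(x)+1$, the point $(x,\tau)$ is strong, $X(x,\tau)=X(x)\times\HH$, and $W(x,\tau)$ is the product of $W(x)$ with a modular curve. By Lemma \ref{positive} there is $a'=j(\tau')$ which is not bound over $x'$. Then $(x,\tau)\sim(x',\tau')$, and both are strong.

Hence all the maps $\sigma$ are elementary. Finally, let $j(\tau)$ and $j(\tau')$ lie outside $k$. Then $\tau\sim\tau'$ and $\delta(\tau)=1$, so both are strong by Lemma \ref{positive}. Thus all elements of $\C\setminus k$ have the same type over $k$. The set defined by our formula is therefore contained in $k$ or contains $\C\setminus k$.
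\end{proof}

\end{document}
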